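\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\R{\mathbb{R}}
\def\J{\mathbb{J}}
\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\B{{\mathcal B}}
\def\N{{\mathcal N}}
\def\Y{{\mathcal Y}}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}
\def\px{\partial_x}
\def\ptt{\partial_{tt}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Shocks in viscoelasticity]{Shocks in viscoelasticity:\\ the sharp condition on the memory kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation of a nonlinear viscoelastic rod
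$$
\ptt u-\px\int_0^\infty h(s)\,\pt\psi(\px u(t-s))\,\d s=g,
$$
where $h$ is completely monotone and $h'$ varies regularly at zero.
We prove that shocks are ruled out if and only if $h(0^+)=\infty$.
When $h$ is unbounded, however slowly it diverges, every smooth force generates a global solution
that satisfies the energy equality and is regular outside a closed set of times of measure zero.
The data may be large, $u$ may be vector valued, and no sign condition on $\psi''$ is needed.
When $h$ is bounded and $\psi''(0)\neq0$, there are smooth forces for which
every dissipative solution is discontinuous on a set of times of positive measure, however singular $h'$ is.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega=(0,1)$. We study the equation
\begin{equation}
\label{eq}
\ptt u-\px\int_0^\infty h(s)\,\pt\psi(\px u(t-s))\,\d s=g
\end{equation}
for a body that is clamped at its ends and starts from rest:
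\begin{equation}
\label{bc}
u(t)_{|\partial\Omega}=0,\qquad u(t)=0\quad\text{for }t\leq0.
\end{equation}
The unknown $u:\R\times\Omega\to\R^d$ is the displacement. The case $d=1$ describes a rod, and $d=3$ plane waves in a solid.
The function $g$ is a body force, $\psi=\nabla W$ is the elastic law, and $h$ is the {\it relaxation function}.
Its limit $h(0^+)$ is the {\it instantaneous modulus}. This is the model of MacCamy \cite{MAC}; see also \cite{RHN}.
A smooth past history issuing from rest can be prescribed through the values of $g$ at earlier times.

Conti, Danese, Giorgi and Pata \cite{CDGP} consider a three-dimensional semilinear analogue of \eqref{eq}, with linear $\psi$.
They let $h$ depend on time in order to follow an aging material from {\it long memory}, where $h$ is bounded,
to {\it short memory}, where $h$ contains a Dirac mass and the material is of Kelvin-Voigt type.
The corresponding convergence of the asymptotic dynamics is proved in \cite{CDP}.
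For a nonlinear stress the two regimes differ in kind.
Smooth bounded kernels allow smooth motions to break down \cite{DAF,NR},
whereas Kelvin-Voigt viscosity keeps them smooth \cite{GMM}. This raises the question:

\smallskip
\centerline{\it Which kernels between long and short memory prevent shocks?}
\smallskip

The effect of singular kernels on large motions is a classical problem of the subject; see \cite{HNR,RHN}.
In the linear theory, a singularity of $h'$ can already smooth out discontinuities \cite{HR}; see \cite{GS} for recent work.
For nonlinear $\psi$, Londen \cite{LON} obtained global smooth solutions for small data,
and global weak or mild solutions for large data were constructed in \cite{GRI,HEI}.
The published regularity results for large data known to us require a strong power singularity $h(s)\sim s^{-\alpha}$.
Engler obtained strong solutions for $\alpha\geq1/2$ in \cite{ENG1}, and smooth ones for $\alpha>2/3$ in \cite{ENG2}.

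We show that, within the class of kernels described in Section 2, the exact condition is
$$h(0^+)=\infty.$$
Under this condition there is a global solution which satisfies the energy equality and is regular on an open set of times of full measure,
as in Leray's structure theorem \cite{LER}. In particular, it has no shock fronts.
This covers kernels that diverge like $\log(1/s)$, like $\log\log(1/s)$, or more slowly still.
If instead $h(0^+)<\infty$, discontinuities arise from smooth data and last for a set of times of positive measure.

The difficult kernels are the slowly diverging ones. For them, the ratio $\eps(r)$ between damping and wave transport
at the time scale $r$ tends to zero with $r$. Thus the equation becomes hyperbolic at small scales, and all that is left is
$$\int_0^1\eps(r)\,\frac{\d r}{r}=\infty.$$
Let $\delta$ be the energy dissipated below a given scale. It has to be supplied by a flux through that scale,
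which is cubic in the increments of the solution. We show that $\delta$ can be halved by discarding
a set of times of measure $O(\delta^{1/20})$, and spending a comparable portion of the integral above.
These costs are summable. As the integral diverges, one reaches a scale where the damping dominates,
and regularity follows from there.

Several ingredients come from elsewhere. The square root of the memory operator is classical in the linear theory \cite{PRU};
compare also the nonlinear bounds of \cite{GRI}. The flux identity is a nonlocal counterpart of the one of Duchon and Robert \cite{DR}.
Divergence conditions of the same type appear for slightly supercritical fluid equations.
In \cite{DKSV} they are exploited through a scalar maximum principle, which is not available here,
and in \cite{BMR} through a recursion for the energy flux.
The proof of shock formation uses weighted relative entropies with a shift, as in Kang and Vasseur \cite{KV}.

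We do not prove that the exceptional set of times is empty, nor that the solution is unique.
Also, our kernel does not depend on time: we locate the transition that aging is meant to cross.

\subsection*{Outline of the paper}
Section 2 describes the kernels, and Section 3 contains the results.
Approximate solutions are built in Section 4, and the flux inequality is proved in Section 5.
It is iterated in Section 6 and converted into regularity in Section 7. Section 8 passes to the limit,
and Section 9 treats bounded kernels. A Tauberian lemma is proved in the Appendix.

\subsection*{Notation}
We write $\l\cdot,\cdot\r$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$,
and $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$. Convolutions are taken in time, and
$$\delta_sf(t)=f(t)-f(t-s).$$
We fix $\rho\in\C_{\rm c}^\infty(1/4,3/4)$, nonnegative and of integral one, and put $\rho_r(s)=\rho(s/r)/r$.

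\section{The Memory Kernel}

\subsection{General assumptions}
We use the following hypotheses.

\smallskip
\begin{itemize}
\item[{\bf (M1)}] The function $h\not\equiv0$ is completely monotone on $(0,\infty)$ and summable on $(0,1)$.
\smallskip
\item[{\bf (M2)}] The function $\mu=-h'$ varies regularly at zero: for some $\alpha<1$,
$$\lim_{s\to0}\frac{\mu(\lambda s)}{\mu(s)}=\lambda^{-1-\alpha},\quad\forall\lambda>0.$$
\end{itemize}

\noindent
By Bernstein's theorem, {\bf (M1)} says that $h$ is a superposition of Maxwell elements and a lone spring:
$$h(s)=\int_{[0,\infty)}\e^{-\zeta s}\,m(\d\zeta),\quad m\geq0.$$

\subsection{Examples}
Both assumptions hold for the standard solid $h(s)=k_\infty+\e^{-s}$, and for $h(s)=k_\infty+s^{-\alpha}$ with $0<\alpha<1$.
The threshold is crossed, at $\alpha=0$, by the family
$$h_p(s)=k_\infty+\int_{\e}^\infty\frac{\e^{-\zeta s}}{\zeta(\log\zeta)^p}\,\d\zeta,
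\qquad -h_p'(s)\sim\frac1{s\,(\log(1/s))^{p}}\quad\text{as }s\to0.$$
Here $h_0(s)\sim\log(1/s)$ and $h_1(s)\sim\log\log(1/s)$, while $h_p$ is bounded for $p>1$.

\subsection{A square root}
On functions and distributions vanishing for $t<0$, the operator $Hf=h*\pt f$ has the Laplace symbol
$$L(\lambda)=\lambda\hat h(\lambda)=\int\frac{\lambda}{\lambda+\zeta}\,m(\d\zeta).$$
Set $\varphi(\lambda)=\lambda/\sqrt{L(\lambda)}$. In the upper half-plane we have $0\leq\arg L(\lambda)\leq\arg\lambda$,
so $\varphi$ maps that half-plane into itself. It is also positive on $(0,\infty)$, hence it is a complete Bernstein function
\cite[Theorem 6.2]{SSV}. Moreover, $\varphi(0^+)=0$ and $\varphi(\lambda)/\lambda\to b_0=h(0^+)^{-1/2}$ as $\lambda\to\infty$.
Therefore $\varphi$ is the symbol of
\begin{equation}
\label{Lambda}
\Lambda f=b_0\,\pt f+\int_0^\infty\nu(s)\,\delta_sf\,\d s,
\end{equation}
where $\nu$ is completely monotone and $\int_0^\infty\min\{1,s\}\nu(s)\d s<\infty$. By construction,
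$$H\Lambda^2=\ptt.$$
We write $\bar\nu(s)=\int_s^\infty\nu$. Note that $b_0=0$ exactly when $h(0^+)=\infty$. In that case we define
$$b(r)=\int_0^rs\nu(s)\,\d s,\qquad \eps(r)=\frac{r^2\nu(r)}{b(r)}=\frac{rb'(r)}{b(r)}.$$
Since $b(0^+)=0$, we have
\begin{equation}
\label{div}
\int_0^1\eps(r)\,\frac{\d r}{r}=\infty.
\end{equation}

\begin{lemma}
\label{tauber}
Assume {\bf (M1)}, {\bf (M2)} and $h(0^+)=\infty$. Then $\gamma=1-\alpha/2\in(1/2,1]$ and, as $r\to0$,
$$\frac{r\nu'(r)}{\nu(r)}\to-1-\gamma,\qquad \frac{r\eps'(r)}{\eps(r)}\to0.$$
In particular, $r^\sigma/\eps(r)\to0$ for every $\sigma>0$.
\end{lemma}

The proof is given in the Appendix.

\section{Statement of the Results}

\noindent
The force and the elastic law are subject to the following conditions.

\smallskip
\noindent
$\bullet$ $g\in\C^\infty(\R,L^2(\Omega))$, and $g(t)=0$ for $t\leq0$.

\smallskip
\noindent
$\bullet$ $\psi=\nabla W$, where $W\in\C^\infty(\R^d)$ is uniformly convex, $W(0)=0$, $\nabla W(0)=0$,
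and every derivative of $W$ of order at least two is bounded.

\smallskip
The function $G=H^{-1}g$ has the same properties as $g$. We put
$$w=\px u,\quad v=\Lambda u,\quad S=\psi(w),\qquad U=(w,v),\quad Z=(S,v),\quad F=(0,G).$$
Applying $H^{-1}$ to \eqref{eq} gives $\Lambda v=\px S+G$. Since $\Lambda w=\px v$, we obtain the system
\begin{equation}
\label{sys}
\Lambda U=\J\px Z+F,\qquad \J(S,v)=(v,S).
\end{equation}
Let $E(U)=W(w)+\frac12|v|^2$, and let $E^*$ be its Legendre transform. Then $Z=\nabla E(U)$ and $U=\nabla E^*(Z)$.
The function $E^*$ is uniformly convex, with bounded derivatives of every order at least two. For two states we define
$$\beta(Z,Z')=E^*(Z)+E(U')-Z\cdot U',$$
so that
\begin{equation}
\label{chain}
Z\cdot(U-U')=E(U)-E(U')+\beta(Z,Z').
\end{equation}
By Taylor's formula, $\beta(Z,Z')$ is comparable to $|Z-Z'|^2$ and to $|U-U'|^2$, and
\begin{equation}
\label{cubic}
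|\beta(Z,Z')-\beta(Z',Z)|\leq C\min\{|Z-Z'|^2,|Z-Z'|^3\}.
\end{equation}
In view of \eqref{chain}, smooth solutions satisfy the energy equality
\begin{equation}
\label{energy}
\Lambda E(U)+\int_0^\infty\nu(s)\beta(Z(t),Z(t-s))\,\d s=\px(v\cdot S)+G\cdot v.
\end{equation}

\begin{definition}
\label{def}
A function $u$ vanishing for $t\leq0$ is a {\it dissipative solution} to \eqref{eq}-\eqref{bc} if:
\begin{itemize}
\item[(i)] $u\in L^\infty_{\rm loc}(\R;H^1_0(\Omega))$ and $v\in L^\infty_{\rm loc}(\R;L^2(\Omega))$,
and the integral in \eqref{energy} belongs to $L^1_{\rm loc}(\R;L^1(\Omega))$.
\item[(ii)] Equation \eqref{eq} holds in the sense of distributions.
\item[(iii)] Relation \eqref{energy} holds with $\leq$ in place of $=$, when tested with any nonnegative
$\chi\in\C^\infty_{\rm c}(\R\times\overline\Omega)$. Here $\px(v\cdot S)$ acts as $-\iint v\cdot S\,\px\chi$.
\end{itemize}
\end{definition}

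For constant $h$, condition (iii) is the usual entropy inequality of elastodynamics.

\begin{theorem}
\label{main}
Assume {\bf (M1)}, {\bf (M2)} and $h(0^+)=\infty$. For every $g$, problem \eqref{eq}-\eqref{bc}
has a dissipative solution with the following properties.
\begin{itemize}
\item[{\rm (i)}] The energy equality \eqref{energy} holds.
\item[{\rm (ii)}] There is an open set $\mathcal R\subset\R$, whose complement has measure zero, such that
$$u\in\C^\infty(\mathcal R,H^2(\Omega)),\qquad U\in\C^\infty(\mathcal R,H^1(\Omega)).$$
\end{itemize}
\end{theorem}

\begin{theorem}
\label{shock}
Assume {\bf (M1)} and $h(0^+)<\infty$. Let $d=1$ and $\psi''(0)\neq0$.
For every $T>0$ there is a smooth force $g$, independent of $x$, such that for every dissipative solution the set
$$\{t\in(0,T):\,U(t)\notin\C(\overline\Omega)\}$$
has positive measure.
\end{theorem}

Together, the two theorems give the announced criterion.

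\begin{corollary}
Assume {\bf (M1)} and {\bf (M2)}. Let $d=1$ and $\psi''(0)\neq0$. The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $h(0^+)=\infty$.
\item[{\rm (b)}] Every $g$ admits a dissipative solution with properties {\rm (i)-(ii)} of Theorem \ref{main}.
\item[{\rm (c)}] Every $g$ admits a dissipative solution with $U(t)$ continuous for almost every $t$.
\end{itemize}
\end{corollary}

\begin{remark}
The model kernel of \cite{CDGP}, frozen at any age, has the form $k_\infty+\kappa\,\e^{-\kappa s}$.
It falls under Theorem \ref{shock} however large $\kappa$ is. On the other hand, $h_p$ falls under Theorem \ref{main} for all $p\leq1$.
Thus closeness to a Dirac mass is not what prevents shocks.
\end{remark}

\section{The Approximating Problem}

\noindent
In Sections 4-8 the hypotheses of Theorem \ref{main} are in force. We fix $T>0$ and set $T_1=T+3$.
Constants may depend on $T,h,W,g$, but never on the index $n$ introduced below.

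\subsection{Galerkin scheme}
Let $V_n$ be the space of pairs $(S,v)$ in which $S$ is a combination of the functions $\cos k\pi x$
and $v$ a combination of the functions $\sin k\pi x$, with $0\leq k\leq n$ and coefficients in $\R^d$.
Let $P_n$ be the orthogonal projection onto $V_n$. The operator $\J\px$ maps $V_n$ into itself and is skew-symmetric there.
We look for $Z=Z_n:\R\to V_n$, vanishing for $t\leq0$, such that
\begin{equation}
\label{gal}
P_n\Lambda U=\J\px Z+P_nF,\qquad U=\nabla E^*(Z).
\end{equation}
The map $Z\mapsto P_nU$ is the gradient of a uniformly convex function on $V_n$, hence a smooth bi-Lipschitz diffeomorphism.
Besides, $1/\varphi$ is a Stieltjes function vanishing at infinity, so it is the Laplace transform of a locally summable kernel.
Thus \eqref{gal} is a Volterra convolution equation for $P_nU$, with a smooth and globally Lipschitz nonlinearity.
It has a unique global solution, which is $\C^\infty$ on $\R$ because $F$ is. We omit the index $n$ until Section 8.

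We define
$$B(t,t')=\int_\Omega\beta(Z(t),Z(t'))\,\d x,\qquad D_r(t)=\int_0^r\nu(s)\|\delta_sZ(t)\|^2\,\d s.$$
The quantity $D_r$ measures the dissipation at scales below $r$.

\begin{lemma}
We have
\begin{equation}
\label{apriori}
\sup_{t\leq T_1}\|Z(t)\|^2+\int_0^{T_1}D_\infty(t)\,\d t\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Put $e(t)=\int_\Omega E(U(t))\d x$. Multiplying \eqref{gal} by $Z$ and using \eqref{chain},
$$\Lambda e(t)+\int_0^\infty\nu(s)B(t,t-s)\,\d s=\l F,Z\r\leq C+e(t).$$
Choose $\lambda$ with $\varphi(\lambda)\geq2$. At a maximum point of $\e^{-\lambda t}e(t)$ on $[0,T_1]$
we have $\Lambda e\geq\varphi(\lambda)e$, so that $e\leq C$ there. This bounds $e$ on $[0,T_1]$.
We then integrate in time, noting that $\int_0^{T_1}\Lambda e=(\bar\nu*e)(T_1)\geq0$.
\end{proof}

\subsection{Increments}
For $t\leq T_1$, the values of $\nu$ on $(T_1,\infty)$ enter \eqref{gal} only through their integral.
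In the estimates we may therefore replace $\nu$ there by a smooth positive continuation with the same integral,
equal to a multiple of $s^{-2}$ for large $s$. By Lemma \ref{tauber} and complete monotonicity, we then have
\begin{equation}
\label{potter}
\frac1C\Big(\frac rs\Big)^{3/2}\leq\frac{\nu(s)}{\nu(r)}\leq C\Big(\frac rs\Big)^{5/2},\qquad
s^k|\nu^{(k)}(s)|\leq C_k\nu(s),
\end{equation}
for all $0<s\leq r$. Consequently, for $r\leq1$,
\begin{equation}
\label{cons}
\bar\nu(r)+\frac1{r^2}\int_0^rs^2\nu(s)\,\d s\leq Cr\nu(r),\qquad
\frac{1}{C\sqrt r}\leq r\nu(r)=\eps(r)\frac{b(r)}r\leq C\,\frac{b(r)}r.
\end{equation}
We introduce the mean square increment
$$\Phi_r(t)=\frac1r\int_0^r\|\delta_sZ(t)\|^2\,\d s.$$
The mollification $\bar Z=\rho_r*Z$ satisfies
\begin{equation}
\label{moll}
\|Z-\bar Z\|^2+r^2\|\pt\bar Z\|^2+r^4\|\ptt\bar Z\|^2\leq C\Phi_r,
\end{equation}
and the same holds for $U$. We apply $\pt\rho_r*$ to \eqref{gal} and split the integral defining $\Lambda$ at $s=r$.
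By \eqref{cons} and \eqref{moll}, this gives
\begin{equation}
\label{dx}
\Big(\int_0^{T_1}\|\pt\bar Z\|_{H^1}^2\Big)^{1/2}\leq C\,\frac{b(r)}{r^2}\Big(\int_0^{T_1}\Phi_r\Big)^{1/2}+C.
\end{equation}
For $0<\kappa\leq1$, Fubini's theorem and \eqref{potter} yield
$$\int_0^{r_0}\nu(r)\Phi_{\kappa r}\,\d r\leq C\int_0^{r_0}\frac{\nu(s/\kappa)}{\kappa}\|\delta_sZ\|^2\,\d s\leq C\sqrt\kappa\,D_{r_0}.$$
Hence, for every $a\in(0,1]$, the function
$$f_{r,a}=\frac{b(r)}r\Big[\Phi_r+\frac1a\Phi_{a^2r}\Big]$$
fulfills
\begin{equation}
\label{budget}
\int_0^{r_0}f_{r,a}(t)\,\eps(r)\,\frac{\d r}r\leq CD_{r_0}(t).
\end{equation}

\section{A Key Inequality}

\noindent
The next lemma bounds the dissipation below a scale by the flux through it.
Its point is the small factor $a+\eps(r)$.

\begin{lemma}
\label{key}
Let $r,a\in(0,1]$. Let $\chi:\R\to[0,1]$ be Lipschitz with constant $a/r$, and vanish for $t\geq T+2$.
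Let $\omega\geq0$ be bounded and vanish for $t>T_1$. Assume that $\omega\geq1$ within distance $r$ of ${\rm supp}\,\chi$, and that
\begin{equation}
\label{tail}
\int_r^\infty\nu(y)\chi(t+y)\,\d y\leq C_0\,r\nu(r)\,\omega(t),\quad\forall t\in\R.
\end{equation}
If $a<1$, assume also that $\bar Z=\rho_{a^2r}*Z$ satisfies
\begin{equation}
\label{amp}
\|\delta_s\bar Z(t)\|_\infty\leq a,\quad\forall t\in{\rm supp}\,\chi,\ \forall s\in(0,r).
\end{equation}
Then, with $C$ depending on $C_0$,
$$\int\chi D_{r/4}\,\d t\leq C\big(a+\eps(r)\big)\int\omega f_{r,a}\,\d t+Cr^2.$$
\end{lemma}

\begin{proof}
We apply $\delta_s$ to \eqref{gal} and multiply by $\delta_sZ\in V_n$. This gives
\begin{equation}
\label{khm}
\int_0^\infty\nu(y)\l\delta_y\delta_sU,\delta_sZ\r\,\d y=\l\delta_sF,\delta_sZ\r.
\end{equation}
We multiply \eqref{khm} by $\chi(t)\rho_r(s)$ and integrate in $t$ and $s$.
As $\|\delta_sF\|\leq Cr$, the right-hand side is at most $\int\chi\Phi_r+Cr^2$.
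The part $y>r/4$ of the left-hand side is bounded in modulus by
$$C\int\Phi_r(t)\int_{r/4}^\infty\nu(y)\big[\chi(t)+\chi(t+y)\big]\d y\,\d t\leq Cr\nu(r)\int\omega\Phi_r.$$
By \eqref{cons}, both contributions are at most $C\eps(r)\int\omega f_{r,a}+Cr^2$.

Let now $y\leq r/4$. The sum of $B(t,t')$ and $\l U(t'),Z(t)\r$ is a function of $t$ plus a function of $t'$, and $B(t,t)=0$. Therefore
\begin{align*}
\l\delta_y\delta_sU(t),\delta_sZ(t)\r&=B(t,t-y)+B(t-s,t-s-y)\\
&\quad+\big[B(t,t-s)-B(t,t-s-y)\big]\\
&\quad+\big[B(t-s,t)-B(t-s,t-y)\big].
\end{align*}
After integration, the first term bounds a positive multiple of $\int\chi D_{r/4}$ from above, and the second one is nonnegative.
For fixed $y$, a change of variables turns the integral of the two brackets into
\begin{align*}
&\iint\chi(t)\big[\rho_r(s)-\rho_r(s-y)\big]B(t,t-s)\,\d s\,\d t\\
&\qquad+\iint\big[\chi(t)\rho_r(s)-\chi(t+y)\rho_r(s+y)\big]B(t-s,t)\,\d s\,\d t,
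\end{align*}
where only $0<s<r$ contributes. By Taylor's formula, this equals
$$y\iint\chi(t)\rho_r'(s)\big[B(t,t-s)-B(t-s,t)\big]\d s\,\d t+O\Big(\frac{y^2}{r^2}+\frac{ay}{r}\Big)\int\omega\Phi_r.$$
Integrated against $\nu(y)\d y$, the error is at most $C(\eps(r)+a)\int\omega f_{r,a}$.

It remains to estimate the main term. We claim that, for $t\in{\rm supp}\,\chi$ and $0<s<r$,
\begin{equation}
\label{asym}
|B(t,t-s)-B(t-s,t)|\leq Ca\|\delta_sZ(t)\|^2+C\Phi_{a^2r}(t)+C\Phi_{a^2r}(t-s).
\end{equation}
This is obvious if $a=1$. Otherwise, we use the cubic bound in \eqref{cubic} where $|\delta_sZ|\leq2a$.
Elsewhere $|\delta_sZ|\leq2|\delta_s(Z-\bar Z)|$ by \eqref{amp}, and we use the quadratic bound together with \eqref{moll}.
Since $|\rho_r'|\leq C/r^2$ and $\int_0^ry\nu(y)\d y=b(r)$, it follows from \eqref{asym} that the main term contributes at most
$$C\,\frac{b(r)}r\int\omega\big[a\Phi_r+\Phi_{a^2r}\big]=Ca\int\omega f_{r,a}.$$
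Collecting the estimates proves the lemma.
\end{proof}

\section{Decay of the Dissipation}

\noindent
We now show that the dissipation decays like a power of the scale near most times.

\begin{proposition}
\label{decay}
There is $\theta\in(0,1/2]$ with the following property. For every $\varsigma>0$ there are a constant $M$, independent of $n$,
and a measurable set $\G\subset[0,T]$, depending on $n$, such that $|[0,T]\setminus\G|\leq\varsigma$ and
\begin{equation}
\label{morrey}
\frac1r\int_{t_0-r}^{t_0+r}D_{2r}(t)\,\d t\leq Mr^\theta,\quad\forall t_0\in\G,\ \forall r\in(0,1/2].
\end{equation}
\end{proposition}

The proof is divided into four steps.

\subsection{Uniform smallness}
We apply Lemma \ref{key} with $a=1$. We take $\omega$ to be the indicator of $(-\infty,T_1]$,
and $\chi=1$ on $(-\infty,T+1]$. Then we average over $r\in(4r_0,r')$ with respect to $\eps(r)\d r/r$.
By \eqref{budget} and \eqref{apriori},
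$$\int_0^{T+1}D_{r_0}\leq C\Big(\int_{4r_0}^{r'}\eps(r)\,\frac{\d r}r\Big)^{-1}+C(r')^2.$$
Owing to \eqref{div}, the left-hand side tends to zero as $r_0\to0$, uniformly in $n$.

\subsection{A sequence of scales}
Let $K\geq3\log4$ be a large constant, to be fixed below, and let $a_0\in(0,1/4)$. We put
$$a_j=2^{-j/20}a_0,\qquad\delta_j=a_j^{20}=2^{-j}\delta_0.$$
In this section $\delta_j$ always denotes these numbers. We choose $r_0\leq\delta_0$, independent of $n$, so that $\int_0^{T+1}D_{r_0}\leq\delta_0$.
Let $a(r)$ be the solution on $(0,r_0]$ of
$$\frac{ra'(r)}{a(r)}=c_1\,\frac{\eps(r)}{a(r)+\eps(r)},\qquad a(r_0)=a_0,\qquad c_1=\frac{\log2}{20K}.$$
We claim that
\begin{equation}
\label{apower}
a(r)\leq C'r^{c_1/2},
\end{equation}
with $C'$ depending on $a_0$ and $r_0$. Indeed, $ra'\geq c_1\eps/2$ wherever $a\geq\eps$.
By \eqref{div}, there are thus arbitrarily small $r$ at which $a<\eps$.
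Wherever $a\leq\eps$ we have $ra'/a\geq c_1/2$, which exceeds $r\eps'/\eps$ for small $r$ by Lemma \ref{tauber}.
Hence the inequality $a\leq\eps$ persists as $r$ decreases, and \eqref{apower} follows.

We define $r_j$ by $a(r_j)=a_j$. The measure
$$\d\pi=\frac{\eps(r)}{a(r)+\eps(r)}\,\frac{\d r}r$$
gives mass $K$ to each interval $(r_{j+1},r_j)$. Let $I_j$ be the middle third of this interval with respect to $\pi$.
Since $\d\pi\leq\d r/r$,
\begin{equation}
\label{middle}
\e^{K/3}r_{j+1}\leq r\leq\e^{-K/3}r_j,\quad\forall r\in I_j.
\end{equation}

\subsection{Induction}
We construct open sets $\G_0\supset\G_1\supset\cdots$ such that
\begin{equation}
\label{ind}
\int_{\G_j}D_{r_j}\leq\delta_j,
\end{equation}
starting from $\G_0=(-\infty,T+1)$. Suppose that $\G_0,\dots,\G_j$ are given, and set
$$\omega_j=\sum_{i=0}^j4^{i-j}\,{\bf 1}_{\G_i}.$$
Then $\int\omega_jD_{r_j}\leq2\delta_j$. By \eqref{budget} and \eqref{apriori}, averaging over $I_j$ with respect to $\pi$
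provides a scale $\varrho_j\in I_j$ such that
\begin{equation}
\label{choice}
X=\int\omega_jf_{\varrho_j,a_j}\leq\frac{C\delta_j}{K(a_j+\eps(\varrho_j))},\qquad
X'=\int_0^{T_1}f_{\varrho_j,a_j}\leq\frac C{a_j}.
\end{equation}
The constants denoted by $C$ in this step do not depend on $j$, $K$ or $a_0$.
We put $R_j=\varrho_j/a_j\geq4\varrho_j$. By \eqref{middle}, consecutive scales satisfy
\begin{equation}
\label{geom}
\varrho_{i+1}\leq\varrho_i/16,\qquad R_{i+1}\leq R_i/2.
\end{equation}

\smallskip
\noindent
$\bullet$ {\it Times of large amplitude.}
Write $r=\varrho_j$, $a=a_j$, $r'=a^2r$ and $\bar Z=\rho_{r'}*Z$. By the definition of $f_{r,a}$,
$$\int_{\G_j}\Phi_{r'}\leq\frac{ar}{b(r)}X,\qquad\int_0^{T_1}\Phi_{r'}\leq\frac{ar}{b(r)}X'.$$
We combine the inequality $\|\cdot\|_\infty^2\leq C\|\cdot\|\,\|\cdot\|_{H^1}$ with \eqref{moll} and \eqref{dx} at the scale $r'$.
Since $b(r')\leq b(r)$, we get
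$$r^2\int_{\G_j}\|\pt\bar Z\|_\infty^2\leq Ca^{-5}\sqrt{X(1+X')}\leq Ca^{-6}\sqrt{\delta_j}=Ca^4.$$
Call an interval $[kr,(k+1)r]\subset\G_j$, with $k\in\mathbb Z$, {\it bad} if the integral of $\|\pt\bar Z\|_\infty$ over it exceeds $a/2$.
By the Cauchy-Schwarz inequality, the number $N_j$ of bad intervals is at most $Ca^2/r$. That is,
\begin{equation}
\label{count}
N_jR_j\leq Ca_j.
\end{equation}
Let $\B_j$ be their union, and let $d_j(t)$ be the distance from $t$ to $\B_j\cup(\R\setminus\G_j)$. We define
$$\G_{j+1}=\{d_j>2R_j\},\qquad\chi=\min\big\{1,(d_j/R_j-1)^+\big\}.$$

\smallskip
\noindent
$\bullet$ {\it Application of Lemma \ref{key}.}
The function $\chi$ has Lipschitz constant $a/r$, and $\omega_j\geq1$ within distance $r$ of its support.
If $t\in{\rm supp}\,\chi$, then $[t-r,t]$ is covered by two grid intervals that lie in $\G_j$ and are not bad. This gives \eqref{amp}.

Condition \eqref{tail}, with $\omega=\omega_j$, is clear for $t\in\G_j$ and for $t\notin\G_0$.
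If $t\in\G_{i-1}\setminus\G_i$ with $1\leq i\leq j$, then $t$ is at distance at least $R_i\geq16^{j-i}r$ from ${\rm supp}\,\chi$.
By \eqref{potter}, the left-hand side of \eqref{tail} is then at most
$$\bar\nu(R_i)\leq C4^{i-j}r\nu(r)\leq Cr\nu(r)\omega_j(t).$$
Hence the lemma applies. Note that $r/4\geq r_{j+1}$ and $r\leq\e^{-K/3}\delta_j$. In view of \eqref{choice},
$$\int_{\G_{j+1}}D_{r_{j+1}}\leq\int\chi D_{r/4}\leq\frac{C\delta_j}K.$$
We fix $K\geq2C$, and the induction is complete.

\subsection{Conclusion}
Let $\G_\infty=[0,T]\cap\bigcap_j\G_j$. Since $4R_0<1$, it follows from \eqref{geom} that every point of $[0,T]\setminus\G_\infty$
lies within distance $4R_j$ of $\B_j$, for some $j$. By \eqref{count},
$$|[0,T]\setminus\G_\infty|\leq C\sum_ja_j\leq Ca_0.$$
We choose $a_0$ so that this is at most $\varsigma/2$.

Let $r_{j+2}<r\leq r_{j+1}$. Then $2r\leq r_j$, and $(t_0-r,t_0+r)\subset\G_j$ for all $t_0\in\G_\infty$.
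By \eqref{ind} and \eqref{apower},
$$\int_{\G_\infty}\frac1r\int_{t_0-r}^{t_0+r}D_{2r}(t)\,\d t\,\d t_0\leq2\delta_j\leq8a(r)^{20}\leq C''r^{2\theta},$$
where $2\theta=\min\{1,10c_1\}$. So the set of $t_0\in\G_\infty$ where the inequality in \eqref{morrey} fails for some dyadic $r\leq r_1$
has measure at most $\sum_rC''r^\theta/M$, the sum being over dyadic $r$. This is below $\varsigma/2$ for large $M$,
and we remove that set from $\G_\infty$. After enlarging $M$, the remaining values of $r$ are covered by monotonicity and by \eqref{apriori}.
Proposition \ref{decay} is proved.
\qed

\section{Further Regularity}

\noindent
In this section we show that the solution is regular just after any time $t_0\in[0,T]$ satisfying \eqref{morrey}.

Given $r\leq1/4$, we use the variable $\tau=(t-t_0)/r$, and write $Z(\tau)$ and $\partial=\partial_\tau$.
We abbreviate $\eps=\eps(r)$ and $\ell=r/b(r)$, so that $\ell\leq C\sqrt r$. Equation \eqref{gal} becomes
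\begin{equation}
\label{scaled}
P_n\Lambda_rU=\ell\,\J\px Z+\ell P_nF,
\end{equation}
where $\Lambda_r$ has the kernel $\nu_r(s)=r^2\nu(rs)/b(r)$. We have $\int_0^1s\nu_r(s)\d s=1$. Moreover, by \eqref{potter},
\begin{equation}
\label{nur}
\nu_r(s)\geq\frac{\eps}{Cs^{3/2}}\quad\text{for }s\leq1,\qquad
s^k|\nu_r^{(k)}(s)|\leq C_k\big(s^{-5/2}+s^{-3/2}\big)\quad\text{for }s>0.
\end{equation}
Let $Z_*\in L^2(\Omega)$ be the mean of $Z(\tau)$ over $(-1,1)$, and set
$$\Y=\ell+\Big(\int_0^1\|Z-Z_*\|^2\d\tau\Big)^{1/2}+\int_{-\infty}^0\frac{\|Z-Z_*\|}{(1+|\tau|)^{5/2}}\,\d\tau.$$

\begin{lemma}
\label{smooth}
If $\|\partial Z\|_\infty\leq4$ on $[1/4,1]$, then for every $k\geq1$
$$\|\partial^kZ(1)\|+\ell\|\partial^k\px Z(1)\|\leq C_k\eps^{-C_k}\Y.$$
\end{lemma}

\begin{proof}
Constants may depend on $k$. For $1/4\leq\lambda\leq1/2$ we put
$$\N(\lambda)=\sum_{j=1}^k\int_\lambda^1\|\partial^jZ\|^2\d\tau.$$
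Fix $1\leq j\leq k$. Write $Y=\partial^jZ$, $\Theta=\nabla^2E^*(Z)$ and $\partial^jU=\Theta Y+Q$.
The function $\partial Q$ is a sum of products of a bounded coefficient and at least two derivatives of $Z$, of total order $j+1$.
We apply the Gagliardo-Nirenberg inequalities in $\tau$ to the bounded function $\partial Z$, for each fixed $x$. This gives
\begin{equation}
\label{moser}
\int_\lambda^1\big[\|\partial Q\|^2+\|\partial^jU\|^2\big]\d\tau\leq C\N(\lambda).
\end{equation}

Let $1/4\leq\lambda<\lambda'\leq1/2$ and $\sigma=(\lambda'-\lambda)/2$. Using a smooth cut-off, we split $\nu_r=\nu_1+\nu_2$ into nonnegative parts,
with $\nu_1=\nu_r$ on $(0,\sigma/2)$ and $\nu_1=0$ on $(\sigma,\infty)$. Accordingly, $\Lambda_r=\Lambda_1+\Lambda_2$.
With $U_*=\nabla E^*(Z_*)$, we have
$$\Lambda_2\partial^jU(\tau)=\Big(\int\nu_2\Big)\partial^jU(\tau)-\int\nu_2^{(j)}(s)\big[U(\tau-s)-U_*\big]\d s.$$
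Hence, by \eqref{nur},
\begin{equation}
\label{far}
\|\Lambda_2\partial^jU(\tau)\|\leq C\sigma^{-C}\big[\|\partial^jU(\tau)\|+\Y\big],\quad\forall\tau\in[1/4,1].
\end{equation}

We differentiate \eqref{scaled} $j$ times, multiply by $\chi Y$, and integrate over $\tau<1$.
Here $\chi$ vanishes for $\tau\leq\lambda+\sigma$, equals $1$ for $\tau\geq\lambda'$, and is affine in between.
The term with $\J\px$ drops out. The norm of $\Lambda_1Q$ in $L^2((\lambda+\sigma,1)\times\Omega)$ is at most $C\N(\lambda)^{1/2}$, by \eqref{moser}.
For the principal part we use the identity
$$2\l\delta_s(\Theta Y),Y\r=\delta_s\l\Theta Y,Y\r+\l\Theta(\tau-s)\delta_sY,\delta_sY\r+\l(\delta_s\Theta)Y,Y\r.$$
The integral of the first term against $\chi$ is at least $-Cs\sigma^{-1}\N(\lambda)$, because the end point $\tau=1$ contributes with a positive sign.
The second term is coercive, and in the third one $|\delta_s\Theta|\leq Cs$. Together with \eqref{nur} and \eqref{far}, this yields
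$$\eps\int_{\lambda'}^1\int_0^{\sigma/2}\frac{\|\delta_sY\|^2}{s^{3/2}}\,\d s\,\d\tau\leq C\sigma^{-C}\big[\N(\lambda)+\Y^2\big].$$

For $0<\xi\leq\sigma/2$ we write $Y=(Y-\rho_\xi*Y)+\rho_\xi^{(j)}*(Z-Z_*)$. Summing over $j$, we get
$$\N(\lambda')\leq C\sqrt\xi\,\eps^{-1}\sigma^{-C}\big[\N(\lambda)+\Y^2\big]+C\xi^{-2k}\Y^2.$$
Choosing $\xi$ to be a small multiple of $(\eps\sigma^C)^2$,
$$\N(\lambda')\leq\frac12\N(\lambda)+C\eps^{-C}(\lambda'-\lambda)^{-C}\Y^2.$$
Since $\N(1/4)$ is finite, the standard iteration \cite[Lemma 6.1]{GIU} gives $\N(1/2)\leq C\eps^{-C}\Y^2$.

As $k$ is arbitrary, the Sobolev embedding in $\tau$ and \eqref{moser} bound $\|\partial^kZ\|$ and $\|\partial^kU\|$ on $[1/2,1]$ in the same way.
The bound on $\ell\,\partial^k\px Z(1)$ then follows from \eqref{scaled}, splitting $\Lambda_r$ with $\sigma=1/8$.
\end{proof}

\begin{proposition}
\label{regular}
There is $r_*>0$, depending on $M$ but not on $n$, with the following property. If $t_0\in[0,T]$ satisfies \eqref{morrey},
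then $Z$ is bounded in $\C^k(I,H^1(\Omega))$, uniformly in $n$, for every $k$ and every compact interval $I\subset(t_0,t_0+r_*)$.
\end{proposition}

\begin{proof}
Constants may now depend on $M$. We first estimate $\Y$. Let $\varrho=2^ir\leq1/2$, with $i\geq0$,
and let $Z_\varrho$ be the mean of $Z(t)$ over $(t_0-\varrho,t_0+\varrho)$. By \eqref{morrey} and \eqref{potter},
$$\frac1\varrho\int_{t_0-\varrho}^{t_0+\varrho}\|Z-Z_\varrho\|^2\d t\leq\frac{C\varrho^\theta}{\varrho\nu(\varrho)}
\leq\frac{C\,2^{3i/2}\varrho^\theta}{r\nu(r)}\leq C\,4^i\,\frac{\ell r^\theta}{\eps}.$$
By telescoping, the same bound holds with $Z_*=Z_r$ in place of $Z_\varrho$.
For larger $\varrho$, it holds on $(t_0-\varrho,t_0)$ by \eqref{apriori}.
Since $\sum_i2^{-3i/2}2^i<\infty$, we conclude that
$$\ell^{-1/2}\Y\leq Cr^{1/4}+C\eps^{-1/2}r^{\theta/2}.$$

Suppose that
\begin{equation}
\label{boot}
(t-t_0)\|\pt Z(t)\|_\infty\leq1,\quad\forall t\in(t_0,t_0+r].
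\end{equation}
Then Lemma \ref{smooth} applies. Using $\|f\|_\infty\leq C\ell^{-1/2}(\|f\|+\ell\|\px f\|)$, we obtain
$$r\|\pt Z(t_0+r)\|_\infty\leq C\eps(r)^{-C}r^{\theta/2}.$$
By Lemma \ref{tauber}, the right-hand side is at most $1/2$ for all $r$ below some $r_*\leq1/4$ independent of $n$.
Since $Z$ is smooth, \eqref{boot} holds for small $r$. By continuity, it holds for $r=r_*$.
Lemma \ref{smooth}, applied for each $r\leq r_*$, now bounds $\pt^kZ$ in $H^1(\Omega)$ on $I$ for all $k\geq1$.
The case $k=0$ follows from \eqref{gal} and \eqref{apriori}.
\end{proof}

\section{Passage to the Limit}

\noindent
We complete the proof of Theorem \ref{main}.

\subsection{Existence}
By \eqref{apriori} and \eqref{cons},
$$\int_0^{T_1}\Phi_r\leq\frac{C}{r\nu(r)}\leq C\sqrt r.$$
Thus $Z_n-\rho_r*Z_n\to0$ in $L^2((0,T_1)\times\Omega)$ as $r\to0$, uniformly in $n$.
For fixed $r$, the sequence $\rho_r*Z_n$ is bounded in $H^1((0,T_1)\times\Omega)$, by \eqref{dx}.
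Hence, along a diagonal subsequence, $Z_n\to Z$ and $U_n\to U=\nabla E^*(Z)$ in $L^2_{\rm loc}(\R;L^2(\Omega))$.

The limit satisfies \eqref{apriori} and solves \eqref{sys}. The equation $\Lambda w=\px v$ holds against all cosines,
and so encodes the boundary condition for $v$. In particular, $\int_\Omega w\,\d x=0$.
Then $u=\int_0^xw$ belongs to $L^\infty_{\rm loc}(\R;H_0^1(\Omega))$, and $\Lambda u=v$.
Applying $H$ to $\Lambda^2u=\px S+G$ gives \eqref{eq}.

\subsection{Regular times}
Let $\mathcal R$ be the largest open set on which $Z$ is of class $\C^\infty$ with values in $H^1(\Omega)$.
Given $T$ and $\varsigma$, let $A$ be the set of times that belong, for infinitely many $n$, to the set $\G$ of Proposition \ref{decay}.
Then $|A|\geq T-\varsigma$. By Proposition \ref{regular}, $(t_0,t_0+r_*)\subset\mathcal R$ for every $t_0\in A$.
All but countably many points of $A$ are limits from the left of other points of $A$, and hence belong to $\mathcal R$.
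Since $T$ and $\varsigma$ are arbitrary, and $(-\infty,0)\subset\mathcal R$, this proves (ii).

\subsection{Energy equality}
Estimates \eqref{moll} and \eqref{budget} hold for the limit as well. By \eqref{div}, there is a sequence $r\to0$ along which
$$m_r=\frac{b(r)}r\int_0^{T_1}\Phi_r\to0.$$
Put $\bar Z=\rho_r*Z$, $\bar U=\nabla E^*(\bar Z)$ and $N=\rho_r*U-\bar U$, so that $\|N\|^2\leq C\Phi_r$. We have
$$\Lambda\bar U+\Lambda N=\J\px\bar Z+\rho_r*F.$$
In particular, $\bar Z(t)\in H^1(\Omega)$, and its second component vanishes on $\partial\Omega$.

Multiply this equation by $\chi\bar Z$, where $\chi\in\C^\infty_{\rm c}((-\infty,T)\times\overline\Omega)$.
We obtain the weak form of \eqref{energy} for $\bar Z$, with force $\rho_r*F$, up to the term $\iint N\cdot\Lambda^*(\chi\bar Z)$. Here
$$\Lambda^*f(t)=\int_0^\infty\nu(y)[f(t)-f(t+y)]\,\d y.$$
We estimate this integral by \eqref{moll} for $y\leq r$, and by the Cauchy-Schwarz inequality and \eqref{apriori} for $y>r$.
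In the norm of $L^2((0,T)\times\Omega)$, this gives
$$\|\Lambda^*(\chi\bar Z)\|_{L^2}\leq C\Big(\frac{b(r)}r\Big)^{1/2}\big(1+\sqrt{m_r}\big),\qquad
\|N\|_{L^2}\leq C\Big(\frac{r\,m_r}{b(r)}\Big)^{1/2}.$$
So the additional term tends to zero. Moreover, $\bar Z\to Z$ in $L^2$, and $\delta_s\bar Z\to\delta_sZ$ in $L^2(\nu(s)\d s\,\d t\,\d x)$.
Hence all the other terms converge, the dissipation by Vitali's theorem.
This proves (i), and also condition (iii) of Definition \ref{def}.
\qed

\section{Formation of Shocks}

\noindent
We now prove Theorem \ref{shock}. Replacing $(h,W)$ with $(h/h(0^+),h(0^+)W)$, we may assume that $b_0=1$.
Then $\Lambda f=\pt(f+\bar\nu*f)$ for functions vanishing at negative times.
In this section, convolutions are taken over $(0,t)$.

\subsection{Two relative energies}
Let $c=\sqrt{\psi'(0)}$. Choose $w_1\neq0$ such that $\psi'>c^2$ strictly between $0$ and $w_1$, and set $v_1=\psi(w_1)/c$.
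For a small $\tau>0$, let $V(t)$ be a smooth monotone function equal to $0$ for $t\leq0$ and to $v_1$ for $t\geq\tau$. We take
$$G=\Lambda V,\qquad g=HG.$$
Given a dissipative solution, we define
\begin{align*}
E_1&=\tfrac12v^2+W(w)-W(w_1)-\psi(w_1)(w-w_1),&q_1&=v\,(S-\psi(w_1)),\\
E_2&=\tfrac12(v-V)^2+W(w),&q_2&=(v-V)S.
\end{align*}
Both $E_1$ and $E_2$ are nonnegative. The energy inequality and the equation $\Lambda w=\px v$ give, up to the boundary,
\begin{equation}
\label{E1}
\pt(E_1+\bar\nu*E_1)\leq\px q_1+Gv+C\bar\nu(t).
\end{equation}
The last term accounts for the constant value of $E_1$ at negative times, and is absent for $t<0$. Next, we have
$$\Lambda\big(\tfrac12V^2-Vv\big)=-V\Lambda v+(V-v)\Lambda V+\int_0^\infty\nu(s)\big[\delta_sV\,\delta_sv-\tfrac12(\delta_sV)^2\big]\d s.$$
The last integral is dominated by the dissipation in \eqref{energy}. Since $\Lambda v=\px S+\Lambda V$, we obtain, in the interior of $\Omega$,
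\begin{equation}
\label{E2}
\pt(E_2+\bar\nu*E_2)\leq\px q_2.
\end{equation}

For a small $a>0$, put
$$m=E_2-aE_1,\qquad p=aq_1-q_2.$$
Then $m\geq-C$ and $|p|\leq C(m+C)$, for all states and all times.
Let $t\geq\tau$, and regard these quantities as functions of the state $U$. At $U_1=(0,v_1)$ we have
$$q_1+cE_1=-\frac1c\int_0^{w_1}\big(\psi(w_1)-\psi(w)\big)\big(\psi'(w)-c^2\big)\,\d w<0.$$
As $a\to0$, the compact set $\{m\leq0\}$ shrinks to $U_1$. On it we have $|q_2|\leq(c+o(1))E_2\leq(c+o(1))aE_1$, and hence $p<0$.
We fix such an $a$. By compactness, there is $\kappa>0$ such that
\begin{equation}
\label{sign}
m\leq2\kappa\quad\Longrightarrow\quad p\leq-\kappa\qquad(t\geq\tau).
\end{equation}

\subsection{A moving interface}
Let $0<\xi\leq\tau$. A bar will denote the average in $x$ against $\rho_\xi(x-X(t))$, where $X$ solves
$$X'=N\min\{1,\overline m^{\,+}/\kappa\},\qquad X(0)=\tau.$$
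This is a Carath\'eodory equation, Lipschitz in $X$. We fix $N$ so large that $|q_2|\leq NE_2$, and that
$$P=\overline p-X'\,\overline m$$
satisfies $P\leq-\kappa$ whenever $\overline m\geq\kappa$. Then $P\leq C$ at all times.
By \eqref{sign}, we also have $P\leq-\kappa$ at every $t\geq\tau$ at which $m(t,\cdot)$ oscillates by at most $\kappa$ on intervals of length $\xi$.

Let $\vartheta(t,x)=\int_0^{x-X(t)}\rho_\xi$. Let $\zeta$ be a smooth nonincreasing function,
equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. We consider
$$Q(t)=\int_\Omega\Big[a(1-\vartheta)(E_1+\bar\nu*E_1)+\vartheta\,\zeta(x+Nt)(E_2+\bar\nu*E_2)\Big]\d x\geq0,$$
for $0<t<r$. Here $\tau<r<T$, and $r$ is so small that $\zeta(x+Nt)=1$ on the support of $1-\vartheta$.

We test \eqref{E1} and \eqref{E2} with these weights. The terms containing $\zeta'$ are nonpositive, by the choice of $N$.
The interface contributes $P-X'\,\overline{\bar\nu*m}$. Since $X'\geq0$ and $m\geq-C$, this is at most $P+C\iota$, where
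$$\iota=\int_0^r\bar\nu(s)\,\d s.$$
Finally, $|v|\leq E_1+1/2$. Hence, in the sense of distributions,
$$Q'\leq P+C\iota+C\big(|G|+\bar\nu\big)(X+\xi)+|G|Q,\qquad Q(0)\leq C\tau.$$
As $G=V'+\bar\nu*V'$, we have $\int_0^\tau|G|\leq C$ and $\int_\tau^r|G|\leq C\iota$.
Also, $X+\xi\leq2\tau+Nt$. The Gronwall lemma gives $Q\leq C\tau$ on $(0,\tau)$, and $Q\leq Cr$ on $(0,r)$.
Therefore, for almost every $t\in(\tau,r)$, and then by continuity for $t=r$,
$$0\leq C\tau+C\iota r+\int_\tau^tP.$$
The constant $C$ does not depend on $\xi$, $\tau$, $r$ or the solution.

Suppose that $U(t)\in\C(\overline\Omega)$ for almost every $t\in(0,r)$.
Then $\limsup_{\xi\to0}P\leq-\kappa$ almost everywhere on $(\tau,r)$. Since $P\leq C$, Fatou's lemma yields
$$\kappa(r-\tau)\leq C\tau+C\iota r.$$
But $\iota\to0$ as $r\to0$. Choosing first $r$ and then $\tau/r$ small enough, we reach a contradiction.
\qed

\section*{Appendix: Proof of Lemma \ref{tauber}}

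\noindent
We use Karamata's theorems and the monotone density theorem \cite[\S\S1.5-1.7]{BGT}.
Since $h$ is unbounded, $\alpha\geq0$. From
$$L(\lambda)=h(\infty)+\int_0^\infty(1-\e^{-\lambda s})\mu(s)\,\d s,\qquad
L'(\lambda)=\int_0^\infty\e^{-\lambda s}s\mu(s)\,\d s,$$
we see that $L'$ and $L$ vary regularly at infinity, with indices $\alpha-1$ and $\alpha$.
The Laplace transform of $\bar\nu$ is $\varphi(\lambda)/\lambda=L(\lambda)^{-1/2}$. Differentiating,
$$\int_0^\infty\e^{-\lambda s}s\bar\nu(s)\,\d s=\tfrac12L(\lambda)^{-3/2}L'(\lambda),$$
which has index $-1-\alpha/2$. Hence $\int_0^rs\bar\nu(s)\d s$ varies regularly at zero with index $1+\alpha/2$.
The monotone density theorem, in the variable $s^2$, shows that $\bar\nu$ has index $-\gamma$.
As $\nu$ and $-\nu'$ are monotone, two further applications show that $\nu$ has index $-1-\gamma$, and that $r\nu'(r)/\nu(r)\to-1-\gamma$.

By Karamata's theorem, $\eps(r)\to1-\gamma$. This includes the case $\gamma=1$, because $s\nu(s)$ is summable near zero. Finally,
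$$\frac{r\eps'(r)}{\eps(r)}=2+\frac{r\nu'(r)}{\nu(r)}-\eps(r)\to0.\qed$$

\end{document}
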